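\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\bM}{\boldsymbol M}
\newcommand{\bA}{\boldsymbol A}
\newcommand{\bn}{\boldsymbol n}
\begin{document}

\begin{center}
{\Large\bf SUPERINTEGRABLE SYSTEMS IN SPHERICALLY SYMMETRIC SPACE-TIMES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider a relativistic charged particle in an arbitrary stationary
spherically symmetric background. The background consists of a metric,
possibly with NUT charge, an electric field, a magnetic monopole and a scalar
field. We find all smooth backgrounds in which the bounded orbits are closed.
They form one explicit finite-parameter family for each rational apsidal
ratio, together with a degenerate family built on Tannery surfaces. This
extends the theorems of Bertrand, Darboux and Perlick, and the proof allows any
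polynomial dependence of the radial equation on the energy. The systems of the
first family have polynomial integrals of Laplace--Runge--Lenz type and are
trajectory isomorphic to the plane Kepler problem. As applications, we list all
relativistic MICZ-systems on~$S^3$ and show that no analytic asymptotically flat
background with a regular horizon has the Bertrand property.
\end{abstract}

\section{The Bertrand problem and the MICZ-system on $S^3$}

Take a particle of unit mass in a central field in~$\mathbb R^3$. Bertrand's
theorem~\cite{Ber} singles out the Kepler and Hooke potentials as those whose
bounded orbits are closed. A magnetic monopole of charge~$\alpha$ at the center
makes the orbits precess, and the extra potential~$\alpha^2/2r^2$ closes them
again. For the Kepler potential this is the MICZ-system~\cite{MC,Zw}.

Borisov and Mamaev~\cite{BM} studied the same construction on the unit
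sphere~$S^3$ (see also~\cite{GKO}). With the monopole at the pole $\theta=0$ and
the potential
\begin{equation}\label{bm}
U=-\gamma\cot\theta+\frac{\alpha^2}{2\sin^2\theta},
\end{equation}
they showed that the orbits are closed, that a Laplace--Runge--Lenz vector
exists, and that the gnomonic projection takes the orbits to conics.

The converse problem is to find all systems with closed orbits, the metric being
unknown as well. For a potential on a surface of revolution it goes back to
Darboux~\cite{Dar} (see~\cite{AZ,ZKF}), and the case of surfaces with equators
was completed by Kudryavtseva and Fedoseev~\cite{KF}. Perlick~\cite{Per} solved
it for neutral particles in static spherically symmetric space-times.
Ballesteros, Enciso, Herranz and Ragnisco~\cite{BEHR} constructed the additional
integrals of Perlick's systems. Versions with a monopole are treated
in~\cite{BEHR2,IK}.

In these classifications the radial equation is linear in the energy or in its
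square, so it contains two unknown functions. For a relativistic particle in an
electric field it is a full quadratic polynomial in the energy and contains
three. Several such systems with closed orbits are
known~\cite{CZ,Feh,NRSW,NRSW2}. De~Neeling, Roest, Seri and
Waalkens~\cite{NRSW} also proved, through the fifth post-Newtonian order, that a
Laplace--Runge--Lenz vector forces conjugacy with the Kepler problem. We know of
no exact classification in the charged case. It is given below in Statement~1.

\section{A charged particle in a spherically symmetric space-time}

Let $s$ be a conformal radial coordinate, let $\bn\in S^2$, and let $\chi$ be a
local primitive of the area form of~$S^2$. Consider the metric and the
electromagnetic potential
\begin{equation}\label{fields}
g=-N^2(dt-\nu\chi)^2+\rho^2(ds^2+d\bn^2),\qquad
\mathcal A=-\Phi\,(dt-\nu\chi)+\alpha\chi .
\end{equation}
Here $N>0$, $\rho>0$ and $\Phi$ are arbitrary smooth ($C^\infty$) functions
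of~$s$, and the constants $\alpha$, $\nu$ are the magnetic and NUT charges. The
particle has unit charge. A scalar field is included by letting its mass be a
smooth function $m(s)>0$.

The motion is determined by the mass shell
$g^{-1}(p-\mathcal A,p-\mathcal A)+m^2=0$. Fix the energy $E=-p_t$ and denote
the spatial part of $p$ by~$\bar p$. Then
$$
p-\mathcal A=-(E-\Phi)(dt-\nu\chi)+(\bar p-\kappa\chi),\qquad
\kappa=\alpha+\nu E .
$$
Multiplication by $\rho^2$ is a change of time. It turns the mass shell into
$$
|\bar p-\kappa\chi|^2=a(E-\Phi)^2-b,\qquad a=\rho^2/N^2,\quad b=m^2\rho^2,
$$
where the norm is that of the cylinder $ds^2+d\bn^2$. The variables separate,
and $\bn$ moves on $S^2$ in the field of a monopole of charge~$\kappa$. With a
suitable orientation of~$S^2$, Poincar\'e's vector
$\bM=\bn\times\dot\bn+\kappa\bn$ is conserved. Writing $M=|\bM|$, we obtain
\begin{equation}\label{sys}
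\ddot s=\tfrac12W_s,\qquad \dot s^2+M^2=W(s,E),\qquad
\dot\bn=\bM\times\bn,\qquad (\bM,\bn)=\kappa(E),
\end{equation}
where
\begin{equation}\label{Wrel}
W=(\alpha+\nu E)^2+a(s)\bigl(E-\Phi(s)\bigr)^2-b(s).
\end{equation}
A nonrelativistic particle in a potential $U$ obeys the same equations with
$\kappa=\alpha$ and $W=\alpha^2+2\rho^2(E-U)$.

We shall treat a wider class. Recall that a real analytic function is called a
{\it Nash function} if it is algebraic. From now on $\kappa(E)$ is any
continuous function, and
\begin{equation}\label{W}
W(s,E)=\sum_{i=0}^d c_i(E)\,W_i(s),
\end{equation}
where the $W_i$ are smooth and the $c_i$ are linearly independent Nash functions
on an interval. The main example is $c_i=E^i$.

By an orbit we mean a solution $(s,\bn)$ of~\eqref{sys}. It is {\it radial} if
$M=|\kappa|$. On any other orbit, $\bn$ runs along a circle about $\bM$ with
angular velocity $\dot\psi=M$. If $s$ oscillates between simple turning points
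$s_-<s_+$, the orbit is periodic exactly when the apsidal angle
\begin{equation}\label{aps}
\Theta=\int_{s_-}^{s_+}\frac{M\,ds}{\sqrt{W-M^2}}
\end{equation}
is a rational multiple of~$\pi$.

\section{Generalization of Bertrand's theorem}

We begin with two families with closed orbits. Let $\beta>0$ be rational.

{\bf Type I.} Take real constants $C_\pm$, not both zero, and put
\begin{equation}\label{I}
W=\frac{u(E)+v(E)\,w}{w^2+\delta},\qquad
w=C_+e^{\beta s}+C_-e^{-\beta s},\qquad \delta=-4C_+C_- .
\end{equation}
Here $u$, $v$ are linearly independent combinations of the~$c_i$, and $s$ ranges
over an interval where $w^2+\delta=(w'/\beta)^2$ does not vanish.
Equations~\eqref{sys} give
\begin{equation}\label{osc}
\dot w^2=\beta^2\bigl(u+vw-M^2(w^2+\delta)\bigr),\qquad
\ddot w=\beta^2\bigl(v/2-M^2w\bigr).
\end{equation}
So $w$ oscillates harmonically with frequency $\beta M$, and $\Theta=\pi/\beta$.
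The system~\eqref{bm} is obtained for $\beta=1$, $w=\cot\theta$, $u=2E$,
$v=2\gamma$.

{\bf Type II.} Let $y\in(-1,1)$ be a new radial coordinate with $ds/dy>0$, let
$\eta$ be a smooth even function, and put
\begin{equation}\label{II}
W=u(E)(1-y^2),\qquad \beta s=\operatorname{artanh}y+\eta(y).
\end{equation}
The turning points are $\pm y_0$, where $1-y_0^2=M^2/u$. The odd function
$\eta'$ drops out of~\eqref{aps}, and
$$
\Theta=\frac1\beta\int_{-y_0}^{y_0}
\frac{\sqrt{1-y_0^2}\;dy}{(1-y^2)\sqrt{y_0^2-y^2}}=\frac\pi\beta .
$$
In the variables $(s,\psi)$ these orbits are the geodesics of one Tannery
surface~\cite[Ch.~4]{Bes}, the same for all energies.

For linear $u$ and $v$, type I is Darboux's family. The idea of letting its
constants depend on the energy is also known (compare~\cite{AZ,NRSW}). What we
have to prove is that nothing else can occur.

Consider a nonradial orbit of energy $E_0$ such that the closure of its range
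of~$s$ is a compact segment $S$ of positive length. We call $S$ a {\it Bertrand
zone} if all nonradial orbits that have energy close to $E_0$ and stay in a
small neighborhood of $S$ are periodic. If all bounded nonradial orbits of a
system are closed, then each noncircular one sweeps out a Bertrand zone.
Bertrand zones also exist under the weaker hypothesis that the orbits near one
nonradial circular orbit with $W_{ss}<0$ are closed.

\medskip
{\bf Statement 1.} {\it Let $W$ have the form~\eqref{W}. The segment $S$ is a
Bertrand zone if and only if, in a neighborhood of $S$ and for all~$E$, the
function $W$ is of type I or of type II.}
\medskip

For the problem~\eqref{fields} this is an explicit list. Take~\eqref{I}
or~\eqref{II} with polynomials $u$, $v$ of degree at most two, and write
$W=W_2E^2+W_1E+W_0$. Comparison with~\eqref{Wrel} gives
\begin{equation}\label{list}
\frac{\rho^2}{N^2}=a=W_2-\nu^2,\qquad
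\Phi=\frac{\alpha\nu-W_1/2}{a},\qquad
m^2\rho^2=b=\alpha^2+a\Phi^2-W_0 ,
\end{equation}
subject only to $a>0$ and $b>0$. These formulas determine $\mathcal A$ and
$m^2g$, which is all that the orbits depend on. Perlick's problem is the case
$\alpha=\nu=0$, $\Phi=0$, $m=1$.

{\bf Remark.} {\it Some restriction such as~\eqref{W} is necessary. The function
$W=4Ee^{2s}/(e^{2s}+E)^2$ is rational in~$E$, and for each $E>0$ it is a
translate of $\cosh^{-2}s$. Its nonradial orbits are closed, but it belongs to
neither type.}

Sufficiency in Statement~1 was checked above. Necessity is proved in the next
three sections. We derive a functional equation for the turning points and show
that it makes the $W_i$ algebraic. We then show that the exchange of the turning
points is an automorphism of the resulting algebraic curve.

\section{The equation for the turning points}

Let $S$ be a Bertrand zone, and first put $E=E_0$. The orbit that defines $S$ is
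periodic. Hence the ends of $S$ are simple turning points, and $W>M^2$ between
them. We claim that $W$ has exactly one critical point in~$S$, a nondegenerate
maximum.

Let $s_0$ be a point of absolute maximum in $S$. Suppose that $s_1$ is a
critical point with $W(s_1)<W(s_0)$, say $s_1<s_0$. Let $s_2$ be the last point
at which $W$ attains its minimum over $[s_1,s_0]$. This point is critical, and
$W>W(s_2)$ on $(s_2,s_0]$. The orbit through $s_0$ with $M^2=W(s_2)$ is
nonradial, stays in $S$ and is asymptotic to~$s_2$, so it is not periodic.
Therefore all critical points are absolute maxima, and they fill a point or a
segment.

The angle $\Theta$ is continuous in $M$ and lies in $\pi\mathbb Q$, so it is
constant. Put $\varepsilon=\max|W_{ss}|$ over $[s_-,s_+]$. Then
$W-M^2\le\frac\varepsilon2(s-s_-)(s_+-s)$, whence
$\Theta\ge\pi M\sqrt{2/\varepsilon}$. If the maximum were degenerate, in
particular if it were attained on a segment, then $\varepsilon$ would tend to
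zero as $M^2\to W(s_0)$. This proves the claim.

The claim persists for a slightly larger segment and for nearby energies. Thus
there are open intervals $J\supset S$ and $\mathcal E\ni E_0$ with the following
properties for $E\in\mathcal E$. The function $W(\cdot,E)$ has a single critical
point $s_0(E)$ in~$J$, a nondegenerate maximum with value $X_0(E)>0$. Every
other $s\in J$ is a turning point of a periodic orbit. We denote the second
turning point by $\sigma_E(s)$, and set $\sigma_E(s_0)=s_0$. By continuity, all
these orbits have the same angle $\Theta=\pi/\beta$, with $\beta\in\mathbb Q$.

Now apply Abel's inversion, as is customary in such problems. Multiply the
identity $\int(W-Y)^{-1/2}ds=\pi/(\beta\sqrt Y)$ by $(Y-X)^{-1/2}$ and integrate
over $X<Y<X_0$. For the two roots $s_\pm(E,X)$ of $W=X$ this gives
\begin{equation}\label{width}
s_+-s_-=\frac2\beta\operatorname{arcosh}\sqrt{X_0(E)/X}.
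\end{equation}
Put $\zeta=e^{\beta s}$ and $f=W/X_0$. Then~\eqref{width} reads
\begin{equation}\label{fe}
f(s,E)=\cosh^{-2}\frac{\beta(\sigma_E(s)-s)}2=\frac{4\lambda}{(1+\lambda)^2},
\qquad \lambda=\frac{\zeta\circ\sigma_E}{\zeta}.
\end{equation}
Since $f\le1$, the derivative $f_E$ vanishes at $s=s_0(E)$. Hence~\eqref{fe}
yields
\begin{equation}\label{impl}
f_E(s,E)\ne0\quad\Longrightarrow\quad
s\ne s_0(E)\ \text{ and }\ \partial_E\sigma_E(s)\ne0 .
\end{equation}
Finally, differentiating~\eqref{width} with respect to $X$ eliminates $X_0$:
\begin{equation}\label{two}
\frac{\beta X}{W_s(s_+,E)}-\frac{\beta X}{W_s(s_-,E)}
=-\frac{\zeta_++\zeta_-}{\zeta_+-\zeta_-},\qquad \zeta_\pm=e^{\beta s_\pm}.
\end{equation}

In what follows $J$ stays fixed, but $\mathcal E$ may be replaced by any
subinterval. Nothing is lost in this way. A nontrivial combination of the $c_i$
has finitely many zeros, so the functions $W(\cdot,E)$, taken for any infinite
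set of energies, span the same space as $W_0,\dots,W_d$.

\section{Algebraicity of the coefficients}

{\bf Lemma 1.} {\it The function $X_0(E)$ is a Nash function on some subinterval
of~$\mathcal E$.}

{\it Proof.} This is clear if $s_0(E)$ is constant. Otherwise we may assume that
$s_0'\ne0$ on~$\mathcal E$.

We use the following observation. For finitely many continuous functions on an
open set, the ideal of polynomial relations among them grows as the set shrinks.
By Hilbert's basis theorem, we can shrink the set so that a relation valid on a
nonempty open subset is valid everywhere. The functions then generate an
integral domain, and we may speak of the field they generate.

Apply this to $z(s)=(\zeta,W_0,\dots,W_d,W_0',\dots,W_d')$ on the interval
$s_0(\mathcal E)$. We obtain a subinterval $J'$ and a field of some
transcendence degree $q$ over~$\mathbb R$. Choose $E$ with $s_0(E)\in J'$, and
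$X$ slightly below $X_0(E)$, so that $s_\pm\in J'$. At $s=s_0(E)$ we have
$f_E=0$ and $f_{Es}=-f_{ss}s_0'\ne0$, so $f_E(s_+,E)\ne0$. By~\eqref{impl}, each
of the pairs
$$
(E,X),\qquad (E,s_+),\qquad (E,s_-),\qquad (s_+,s_-)
$$
is a system of local coordinates. On a suitable open set of the $(E,X)$-plane
form the fields
$$
K=\mathbb R(E,X,c_0,\dots,c_d),\qquad L_\pm=K(z(s_\pm)),\qquad L=L_+L_- .
$$

The field $K$ has transcendence degree $2$ over~$\mathbb R$. Since
$X=W(s_\pm,E)$, the field $L_\pm$ is generated by $E$, the $c_i(E)$ and
$z(s_\pm)$. As $E$ and $s_\pm$ are independent variables, its transcendence
degree is $q+1$. A polynomial relation among $E$, $c_i(E)$, $z(s)$ on a
rectangle extends to all $s\in J'$, and then to all~$E$. Hence
$z(s_+)\mapsto z(s_-)$ defines a $K$-isomorphism $L_+\to L_-$. Since $s_+$ and
$s_-$ are independent variables, $L$ has transcendence degree at least~$2q$.

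Over $K$, the degrees of $L_+$, $L_-$ and $L$ are therefore $q-1$, $q-1$ and at
least $2q-2$. It follows that transcendence bases of $L_+/K$ and $L_-/K$
together form a transcendence basis of $L/K$.

Suppose that $\zeta_+$ is transcendental over~$K$. Then so is $\zeta_-$, and we
include them in the two bases. Let $D_\pm$ be the derivations of $L/K$ that
extend $\partial/\partial\zeta_\pm$ with respect to the joint basis. The
derivation $D_+$ preserves $L_+$ and annihilates $L_-$, and symmetrically
for~$D_-$. So $D_-D_+$ annihilates the left side of~\eqref{two}. On the right
side it gives $2(\zeta_++\zeta_-)/(\zeta_+-\zeta_-)^3\ne0$, a contradiction.

Thus $\zeta_\pm$ are algebraic over $\mathbb R(E,X)$, and so is
$X_0=X(\zeta_++\zeta_-)^2/(4\zeta_+\zeta_-)$. Since $X_0$ does not depend
on~$X$, it is algebraic over $\mathbb R(E)$, and hence analytic on a
subinterval.~$\square$

\medskip
We pass to this subinterval. Suppose first that $f_E\equiv0$ on
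$J\times\mathcal E$. Then $W=u(E)f(s)$, and
$y=\operatorname{sign}(s-s_0)\sqrt{1-f}$ is a smooth coordinate.
Equation~\eqref{width} becomes
$\beta s(y)-\beta s(-y)=2\operatorname{artanh}y$, so $W$ is of type II.

For the rest of the proof we assume that $f_E(s^*,E^*)\ne0$ at some point of
$J\times\mathcal E$.

\medskip
{\bf Lemma 2.} {\it The $W_i$ are Nash functions of $\zeta$ on the whole
of~$J$.}

{\it Proof.} Choose $E^0,\dots,E^d$ close to $E^*$ with $\det(c_i(E^j))\ne0$,
and put $t_j=\sigma_{E^j}(s^*)$. By~\eqref{impl}, for $s$ near $s^*$ the
equation $\sigma_E(s)=t_j$ has a smooth solution $E=E_j(s)$ with
$E_j(s^*)=E^j$. By~\eqref{fe},
$$
f\bigl(t_j,E_j(s)\bigr)=\cosh^{-2}\frac{\beta(s-t_j)}2 .
$$
The right side is rational in $\zeta$, and its derivative at $s^*$ is nonzero
because $t_j\ne s^*$. So the Nash function $f(t_j,\cdot)$ has nonzero derivative
at~$E^j$, and $E_j$ is a Nash function of~$\zeta$. The equalities
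$$
\sum_i c_i(E_j(s))\,W_i(s)=W\bigl(t_j,E_j(s)\bigr),\qquad j=0,\dots,d,
$$
form a nonsingular linear system for the $W_i(s)$, whose coefficients and right
sides are Nash. Hence the $W_i$ are Nash near~$s^*$. The same argument applies
at every point of $J$ where $h(s)=f_E(s,E^*)$ is nonzero. Note that $h$ is a
linear combination of the $W_i$ with constant coefficients.

Take the largest open interval around $s^*$ on which all the $W_i$ are Nash, and
suppose that it has an end $\bar s$ inside~$J$. At $\bar s$ each $W_i$ has a
convergent one-sided Puiseux expansion. Since $W_i$ is $C^\infty$, this is an
ordinary power series. As $h(s^*)\ne0$, the Taylor series of $h$ at $\bar s$ is
not zero. So $h\ne0$ just beyond $\bar s$, and the $W_i$ are Nash there too. On
both sides they are given by the same Taylor series, so they are Nash
across~$\bar s$. This contradicts maximality.~$\square$

\section{The exchange of turning points as an automorphism}

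By Lemma~2, $\mathcal K=\mathbb C(\zeta,W_0,\dots,W_d)$ is the field of
meromorphic functions on a compact Riemann surface~$\mathcal X$. Let
$P\subset\mathcal X$ be the union of the poles of the~$W_i$. It is finite and
nonempty. For all but finitely many $E$, the function $W=W(\cdot,E)$ has two
properties:
\begin{enumerate}
\item[1.] Its set of poles is exactly $P$.
\item[2.] $\mathcal K=\mathbb C(\zeta,W)$.
\end{enumerate}
Indeed, the first can fail only if a leading Laurent coefficient cancels. The
second can fail only if two of the finitely many embeddings of $\mathcal K$ over
$\mathbb C(\zeta)$ agree on~$W$. Either event makes one of finitely many
nontrivial combinations of the $c_i(E)$ vanish. We consider only energies with
both properties.

\medskip
{\bf Lemma 3.} {\it The germ of $\sigma_E$ at $s_0(E)$ extends to a holomorphic
involution of $\mathcal X$ that preserves~$P$.}

{\it Proof.} The germ is an analytic involution by the Morse lemma. We work in
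the field of meromorphic germs at $s_0(E)$, which contains $\mathcal K$
and~$\lambda$. By~\eqref{fe}, $\mathbb C(\lambda)$ is a quadratic extension of
$\mathbb C(W)$.

Let $Q(T)$ be the monic minimal polynomial of $\zeta$ over $\mathbb C(W)$. Its
degree is $n=[\mathcal K:\mathbb C(W)]$. Suppose that
$\lambda\notin\mathcal K$. Then $[\mathcal K(\lambda):\mathbb C(W)]=2n$, so
$[\mathcal K(\lambda):\mathbb C(\lambda)]=n$, and $Q$ is still the minimal
polynomial of $\zeta$ over $\mathbb C(\lambda)$. Compose the identity
$Q(\zeta)=0$ with~$\sigma_E$. Since $W\circ\sigma_E=W$, we get
$Q(\lambda\zeta)=0$, and therefore $Q(\lambda T)=\lambda^nQ(T)$. The constant
terms give $\lambda^n=1$, which is impossible because $W$ is not constant.

So $\lambda\in\mathcal K$. Composition with $\sigma_E$ sends the generators
$\zeta$, $W$ to $\lambda\zeta$, $W$, and thus is an involution of~$\mathcal K$.
It fixes $W$ and hence preserves~$P$.~$\square$

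\medskip
For $E$ near $E^*$ the values $f(s^*,E)$ are pairwise distinct. By~\eqref{fe},
so are the involutions~$\sigma_E$. A compact Riemann surface with a finite
nonempty set of punctures has infinitely many automorphisms only if it is a
sphere with one or two punctures. So $\mathcal X\setminus P$ is $\mathbb C$ or
$\mathbb C\setminus\{0\}$, with a coordinate~$x$. Each $\sigma_E$ has a fixed
point there, namely $s_0(E)$. Accordingly,
$$
\sigma_E(x)=c-x\qquad\text{or}\qquad\sigma_E(x)=c/x,
$$
where $c=c(E)$ takes infinitely many values. By~\eqref{fe}, {\it $\lambda$ takes
the value $-1$ exactly on~$P$}. This determines the rational function
$\zeta(x)$.

\medskip
{\it One puncture.} Write $\zeta=\mathrm{const}\prod(x-x_j)^{n_j}$ with distinct
$x_j$ and nonzero integers~$n_j$. Then
$$
\lambda=\prod\Bigl(\frac{c-x-x_j}{x-x_j}\Bigr)^{n_j}.
$$
The condition $\lambda(\infty)=-1$ shows that $\sum n_j$ is odd, and in
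particular nonzero. At infinity,
$$
-\lambda=1+\frac{2\sum n_jx_j-c\sum n_j}{x}+O(x^{-2}).
$$
For all but finitely many $c$, the function $\lambda$ therefore has degree
$\sum|n_j|$ and takes the value $-1$ once, with multiplicity one. Hence
$\sum|n_j|=1$, that is, $\zeta$ or $1/\zeta$ is an affine function of~$x$.

\medskip
{\it Two punctures.} Let $\zeta\sim\zeta_0x^k$ at zero and
$\zeta\sim\zeta_\infty x^l$ at infinity. The condition $\lambda(\infty)=-1$
gives $l=-k$ and $\zeta_0c^k=-\zeta_\infty$. This holds for infinitely many~$c$,
so $k=l=0$ and $\zeta_\infty=-\zeta_0$.

Let $n$ be the degree of~$\zeta$. For all but finitely many $c$, the zeros and
poles of $\zeta(c/x)$ are distinct from those of $\zeta(x)$, and $\lambda$ has
degree~$2n$. Since $\lambda\circ\sigma_E=1/\lambda$, the function $\lambda+1$
vanishes to the same order at $0$ and at~$\infty$. This order is therefore~$n$.
Write $\zeta=\zeta_0+\sum a_jx^j$ at zero and $\zeta=-\zeta_0+\sum b_jx^{-j}$ at
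infinity. From $\zeta(c/x)+\zeta(x)=O(x^{-n})$ we get
$$
a_jc^j+b_j=0,\qquad 0<j<n .
$$
Again this holds for infinitely many $c$, so these $a_j$ and $b_j$ vanish. The
function $(\zeta-\zeta_0)/(\zeta+\zeta_0)$ has degree~$n$, with an $n$-fold zero
at $0$ and an $n$-fold pole at~$\infty$. It is thus a multiple of~$x^n$. Then
$\zeta$, $\lambda$ and $W$ are rational functions of~$x^n$, and property~2
forces $n=1$. After rescaling, $x=(\zeta-\zeta_0)/(\zeta+\zeta_0)$.

\medskip
In both cases $\zeta$ and $\tilde\zeta=\zeta\circ\sigma_E$ satisfy a relation
\begin{equation}\label{mob}
C_+\zeta\tilde\zeta+C_-=B(E)\,(\zeta+\tilde\zeta),
\end{equation}
in which $(C_+,C_-)$ is $(0,1)$, $(1,0)$ or $(1,\zeta_0^2)$ and does not depend
on~$E$. The coefficients are real, because $\zeta$ and $\tilde\zeta$ are
positive for real $s$ near $s_0(E)$. In detail, if $B$ were not real, the
imaginary part of~\eqref{mob} would make $\zeta+\tilde\zeta$ constant. In the
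first two cases this constant would be zero, and in the third case
$\zeta\tilde\zeta$ would be constant as well. Both are impossible. So $B$ is
real, and then so is~$C_-$.

Solving~\eqref{mob} gives $\tilde\zeta=(B\zeta-C_-)/(C_+\zeta-B)$. Substituting
this into~\eqref{fe}, we find
$$
f=\frac{4\zeta(B\zeta-C_-)(C_+\zeta-B)}{(C_+\zeta^2-C_-)^2}
 =\frac{4Bw-4B^2+\delta}{w^2+\delta},
$$
with $w$ and $\delta$ as in~\eqref{I}. This holds for infinitely many energies.
Hence all the $W_i$ are combinations of $1/(w^2+\delta)$ and $w/(w^2+\delta)$,
and $(w^2+\delta)W=u(E)+v(E)w$ on $J$ for all~$E$. The functions $u$ and $v$ are
linearly independent, since otherwise $f$ would not depend on~$E$. Consequently
$w^2+\delta$ has no zeros on~$J$. So $W$ is of type I, and Statement~1 is
proved.

\section{Relativistic MICZ-models}

Consider first the space-time $\mathbb R\times S^3$, for which $N=1$, $\nu=0$,
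$\rho=\sin\theta$ and $s=\ln\tan(\theta/2)$. Here
$$
W=\sin^2\theta\Bigl(E^2-2\Phi E+\Phi^2-m^2+\frac{\alpha^2}{\sin^2\theta}\Bigr).
$$
If $W$ is of type I, the coefficient of $E^2$ gives
$$
\cosh^{-2}s=\frac{u_2+v_2w}{w^2+\delta},
$$
and this identity extends to complex~$s$. We have $\delta\ne0$, as otherwise the
right side would be entire. The decay as $s\to+\infty$ shows that $\beta=1$ if
$v_2=0$, and $\beta=2$ if $v_2\ne0$. The pole at $s=i\pi/2$ requires
$w'(i\pi/2)=0$. So $w$ is proportional to $\sinh s$ or to $\cosh2s$,
respectively. The functions $1/(w^2+\delta)$ and $w/(w^2+\delta)$ then span the
same space as $\sin^2\theta$ and $V\sin^2\theta$, where $V=-\cot\theta$ or
$V=\tan^2\theta$. If $W$ is of type II, all its coefficients are multiples
of~$\sin^2\theta$. We arrive at

\medskip
{\bf Statement 2.} {\it On $\mathbb R\times S^3$, a segment $S$ as in Section~3
is a Bertrand zone if and only if near $S$, up to a constant added to~$\Phi$,}
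\begin{equation}\label{rel}
\Phi=\gamma V,\qquad
m^2=\mu_0+\mu_1V+\gamma^2V^2+\frac{\alpha^2}{\sin^2\theta},
\end{equation}
{\it where $V=-\cot\theta$ or $V=\tan^2\theta$, and $\gamma$, $\mu_0$, $\mu_1$
are constants.}
\medskip

The last term in~\eqref{rel} is the relativistic form of the correction
in~\eqref{bm}. The term $\gamma^2V^2$ is a second correction, which cancels the
relativistic precession. Both are forced. In particular, $m$ is constant only if
$\gamma=\mu_1=\alpha=0$, that is, for free motion. On the other hand, every
system~\eqref{rel} describes a particle of constant mass in the deformed
metric~$m^2g$.

Now consider fields~\eqref{fields} that are analytic for $s>s_*$, where
$s_*\ge-\infty$, with $m$ analytic as well. Put $r=e^s$, and assume asymptotic
flatness in the form $N\to1$, $m\to1$, $\Phi\to0$, $\rho/r\to1$ as $r\to\infty$.
We say that $s_*$ is a {\it regular horizon} if, as $s\to s_*$, we have $N\to0$,
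while $\rho$ has a positive limit and $m$ stays bounded. Extremal horizons are
included.

\medskip
{\bf Statement 3.} {\it If such a system has a Bertrand zone, then for all
$s>s_*$}
\begin{equation}\label{af}
W=(E^2-1)\,r^2+v(E)\,r\qquad\text{\it or}\qquad W=(E^2-1)\,F(s).
\end{equation}
{\it In neither case is there a regular horizon.}
\medskip

To prove this, continue the identities of Statement~1 analytically and use
$W/r^2\to E^2-1$. For type II this gives the second formula. For type I it
excludes $C_+\ne0$, since then $W\to0$. So we may take $w=r^{-\beta}$ and
$W=ur^{2\beta}+vr^\beta$, whence $\beta=1$ and $u=E^2-1$. In both cases
$W(s,\pm1)$ is bounded as $s\to s_*$. But~\eqref{Wrel} gives
$$
W(s,1)+W(s,-1)\ge2\rho^2(N^{-2}-m^2),
$$
which tends to infinity at a regular horizon.

No field equations were used, so the conclusion holds in any theory in which the
test particle moves as in Section~2. It is consistent with the extremal
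dilatonic example of~\cite{NRSW}, where $\rho\to0$ at the center.

\section{Additional integrals and trajectory isomorphism}

Let $W$ be of type I, with $\beta=k/l$ and with polynomial $u$, $v$, $\kappa$.
As in~\cite{BEHR}, we combine the radial and angular phases. Put
$$
Z=M^2w-\frac v2+\frac{iM\dot w}{\beta},\qquad
\boldsymbol Y=M^2\bn-\kappa\bM-iM\,\bM\times\bn .
$$
By~\eqref{sys} and~\eqref{osc}, $\dot Z=-i\beta MZ$ and
$\dot{\boldsymbol Y}=iM\boldsymbol Y$. Hence the tensor
\begin{equation}\label{tens}
\operatorname{Re}\bigl(Z^l\,\boldsymbol Y^{\otimes k}\bigr)
\end{equation}
is conserved. Changing the sign of the scalar $M$ conjugates $Z$
and~$\boldsymbol Y$. So~\eqref{tens} contains only even powers of~$M$, and it is
polynomial in $\dot s$, $\bM$ and~$E$. A rotation of the orbit about $\bM$
through an angle $\phi$ multiplies $Z^l\boldsymbol Y^{\otimes k}$
by~$e^{ik\phi}$, and this tensor is nonzero on nonradial noncircular orbits.
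Thus~\eqref{tens} is independent of $E$ and~$\bM$.

For $\beta=1$ it can be replaced by the Laplace--Runge--Lenz vector
\begin{equation}\label{lrl}
\bA=\Bigl(M^2w-\frac v2\Bigr)\bn-\kappa w\,\bM+\dot w\,\bM\times\bn ,
\end{equation}
whose conservation follows at once from~\eqref{sys} and~\eqref{osc}. It
satisfies
$$
(\bA,\bM)=-\frac{\kappa v}2,\qquad
\bA^2=\frac{v^2}4+(M^2-\kappa^2)(u-\delta M^2).
$$
For the system~\eqref{bm} this is the vector of~\cite{BM}, up to sign. For the
fields~\eqref{list} it has degree two in the four-momentum.

Finally, take $\varphi=\beta\psi$ as the independent variable in~\eqref{osc}. We
obtain
$$
\frac{d^2w}{d\varphi^2}+w=\frac{v}{2M^2},\qquad
\frac{M^2}2\Bigl(\Bigl(\frac{dw}{d\varphi}\Bigr)^2+w^2\Bigr)-\frac v2\,w
=\frac{u-\delta M^2}2 .
$$
These are Binet's equation and the energy integral of the plane Kepler problem
in the polar coordinates $(1/w,\varphi)$. As with the gnomonic projection, the
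plane orbit is continued through infinity when $w$ changes sign. In type II all
circular orbits have the same radius. Combining these facts with Statement~1, we
obtain

\medskip
{\bf Statement 4.} {\it Suppose that a system~\eqref{fields} has a Bertrand zone
in which the radius of the circular orbit depends on the energy. Then in this
zone it has five independent integrals, polynomial in the four-momentum. The map
$(s,\psi)\mapsto(1/w,\beta\psi)$ takes its nonradial orbits of energy $E$ to
orbits of the plane Kepler problem with gravitational constant~$v(E)/2$.}
\medskip

For $w=\cot\theta$ this map is the gnomonic projection. So closed orbits, a
hidden integral and an isomorphism with the Kepler problem, which were found
together in~\cite{BM} for one model, occur together in every
background~\eqref{fields} outside the degenerate type~II.

\end{document}
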